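\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\isom}{\cong}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Complete families of stable bundles on a Riemann surface}
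\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the maximal dimension of a complete
subvariety in the moduli space of stable bundles of rank $r$ and fixed
determinant on a Riemann surface of genus $g\geqs 2$.  This space has
dimension $(r^2-1)(g-1)$, and it is non-compact unless the rank and degree are
coprime.  We show that in every degree it contains a smooth projective toric
variety of dimension at least
$$\tfrac12\, r(r-1)(g-1) - 3\, r^{5/3} (g-1)^{2/3}.$$
For large $r$ this is asymptotically half the dimension of the moduli space,
uniformly in the genus.  For trivial determinant, the lower bound
$2(r-1)(g-1)-2$ given by the codimension of the boundary fails to be optimal in
every rank $r\geqs 4$ once the genus is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geqs 2$, and fix an integer
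$r\geqs 2$ and a line bundle $\Lambda$ of degree $d$ on $C$.  The stable
bundles of rank $r$ and determinant $\Lambda$ form a smooth quasi-projective
variety $\N(r,\Lambda)$ of dimension $(r^2-1)(g-1)$.  When $\Lambda$ is
trivial, the theorem of Narasimhan and Seshadri~\cite{NS} identifies this
variety with the space of irreducible flat $SU(r)$--connections modulo gauge
equivalence.  If $h=\gcd(r,d)$ equals $1$, then $\N(r,\Lambda)$ is projective.
For $h>1$ it is not, and the problem arises of how many moduli a complete
family of stable bundles can have.  We write
$$c(r,\Lambda)=\max\{\dim Z \,:\, Z\subset \N(r,\Lambda)
   \textrm{ is a complete subvariety}\}.$$

There is a standard lower bound.  The moduli space of semi-stable bundles is a
projective compactification of $\N(r,\Lambda)$, and the direct sums of
semi-stable bundles of slope $d/r$ and ranks $r'$ and $r-r'$ have codimension
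$2r'(r-r')(g-1)-1$ in it.  Taking a general linear section which misses the
boundary, one finds for $h>1$ that
\begin{equation}\label{boundary}
c(r,\Lambda)\geqs \frac{2(h-1)}{h^2}\, r^2(g-1)-2.
\end{equation}
For trivial determinant the right-hand side is $2(r-1)(g-1)-2$.  These
considerations thus leave $c(r,\mO)$ anywhere between the orders $rg$ and
$r^2g$.

Questions of this kind have a long history for other moduli spaces.  For the
moduli space of curves we mention Diaz's upper bound~\cite{Diaz}.  For
principally polarized abelian varieties of dimension $g$, the boundary of the
Satake compactification gives the lower bound $g-1$, whereas the true answer,
found by Grushevsky, Mondello, Salvati Manni and Tsimerman~\cite{GMST}, grows
quadratically.  Complete families of stable bundles on algebraic surfaces were
studied by Hirschowitz and Hulek~\cite{HH} and by O'Grady~\cite{OGrady}.  On
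curves, the Hecke cycles of Narasimhan and Ramanan~\cite{NR-Hecke} are the
classical examples, and Anghel~\cite{Anghel} obtained complete families of rank
two by restriction from surfaces.  We know of no earlier result deciding the
order of growth of $c(r,\mO)$.

In this paper we prove (Theorem~\ref{main}) that for all $C$, $r$ and
$\Lambda$, the variety $\N(r,\Lambda)$ contains a smooth projective toric
variety of dimension at least
$$\binom{r}{2}(g-1)-3\,r^{5/3}(g-1)^{2/3}.$$
It follows (Corollary~\ref{order}) that $c(r,\Lambda)$ is bounded above and
below by absolute positive constants times $r^2g$, except when $r=g=2$ and $d$
is even.  Moreover,
$$\left(\tfrac12-o(1)\right)\dim\N(r,\Lambda)\leqs c(r,\Lambda)
   \leqs \dim \N(r,\Lambda)$$
as $r\to\infty$, uniformly in $C$ and $\Lambda$.  The proportion of the
dimension provided by (\ref{boundary}) is about $1/2$ when $h=2$, but it is
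asymptotically at most $4/9$ when $h\geqs 3$, and it tends to zero as $h$
grows.  A second construction (Theorem~\ref{Hecke}) does better in rank four.
Together the two show that for trivial determinant, (\ref{boundary}) is not
optimal in any rank $r\geqs 4$ once $g$ is large.  We do not determine the
exact value of $c(r,\Lambda)$.  In particular, we do not know whether the
constant $1/2$ can be improved when $h>1$.

Our toric varieties parametrize iterated extensions of fixed general bundles
$S_1,\ldots,S_n$.  Lange and Narasimhan~\cite{LN} observed that for an
extension of one line bundle by another, the subbundles of large degree are
governed by secant varieties in the space of extension classes.  When the two
slopes are close, these secant varieties have small dimension, so a linear
subspace of small codimension avoids them.  We use Laumon's very stable
bundles~\cite{Laumon} to find such a subspace of $\Ext^1(S_i,S_j)$ for each
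pair $j<i$.  The main point is that these conditions on \emph{pairs} already
control the whole iterated extension.  Such an extension carries one filtration
for each linear ordering of the $S_i$ compatible with its non-zero extension
data.  A destabilizing subbundle would have to sit in the wrong order with
respect to every one of these filtrations, and we show that it can always be
sorted by transposing adjacent factors.

In Section~\ref{subsheaves} we choose the bundles $S_i$ and the spaces of
extension classes.  Section~\ref{extensions} shows that the resulting bundles
are stable and that their parameter space embeds in $\N(r,\Lambda)$.  In
Section~\ref{dimension} we optimize the number of factors, deduce the results
stated above, and give the second construction.

\section{Subsheaves of very stable bundles}\label{subsheaves}

Throughout the paper we set $\gamma=g-1$, and $K$ denotes the canonical bundle
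of $C$.  For a coherent sheaf $F$ on $C$, let
$$e(F)=\deg F-\frac{d}{r}\rk F.$$
This quantity is additive in exact sequences.  A bundle of rank $r$ and degree
$d$ is stable precisely when $e(F)<0$ for each of its proper non-zero
subbundles $F$.  The Riemann--Roch formula for
$\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$ reads
\begin{equation}\label{RR}
\chi(A,B)=\rk(A)\,e(B)-\rk(B)\,e(A)-\rk(A)\rk(B)\,\gamma.
\end{equation}

If $A$ is a subsheaf of a vector bundle $S$, not necessarily saturated, we put
$$s(A)=\rk(A)\,e(S)-\rk(S)\,e(A).$$
(The minimum of $s$ over subbundles of a given rank is the usual Segre
invariant; see~\cite{BPL}.)  Writing $p=\rk A$ and $p'=\rk(S/A)$, we have
\begin{equation}\label{e-s}
e(A)=\frac{p\,e(S)-s(A)}{\rk S},\qquad
e(S/A)=\frac{p'e(S)+s(A)}{\rk S}.
\end{equation}

A bundle $S$ is \emph{very stable} if there is no non-zero nilpotent map
$S\to S\otimes K$.  We will use the following result from~\cite{Laumon}.

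\begin{theorem}[Laumon]\label{very-stable}
On a curve of genus at least $2$, the very stable bundles of any given rank and
degree form a dense open substack of the stack of all bundles of that rank and
degree.
\end{theorem}

The next lemma is a well-known consequence of the definition.  It shows in
particular that very stable bundles are stable.

\begin{lemma}\label{Quot}
Let $S$ be very stable, and let $A\subset S$ be a subsheaf of rank $p$ and
corank $p'$.  Then $s(A)\geqs pp'\gamma$, and the Quot scheme of $S$ is smooth
of dimension $s(A)-pp'\gamma$ at $A$.
\end{lemma}

\noindent {\bf Proof.}
By Serre duality, $\Ext^1(A,S/A)$ is dual to $\Hom(S/A,A\otimes K)$.  A
non-zero element of the latter space would give a non-zero map
$S\to S/A\to A\otimes K\to S\otimes K$ with square zero.  Hence
$\Ext^1(A,S/A)=0$, and the Quot scheme is smooth at $A$ of dimension
$\chi(A,S/A)$.  This number is therefore non-negative, and by (\ref{RR}) it
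equals $s(A)-pp'\gamma$.
$\hfill\Box$ \vspace{.15in}

We now fix the numerical data for our construction.  Let $n$ be an integer with
$2\leqs n\leqs r$, and set
$$k=\lfloor r/n\rfloor,\qquad t=n\lceil r/n\rceil.$$
Note that $kn\leqs t<2r$.  Until the end of Section~\ref{extensions} we assume
\begin{equation}\label{hyp}
k^2\gamma\geqs 9t,\qquad\textrm{and hence}\qquad k\gamma\geqs 9n.
\end{equation}
Write $r=r_1+\cdots+r_n$ with each $r_i$ equal to $\lfloor r/n\rfloor$ or
$\lceil r/n\rceil$.  Then $r_j\leqs 2r_i$ and $r_j\leqs t/2$ for all $i$ and
$j$.  For $i<n$, let $d_i$ be the largest integer strictly less than $r_id/r$,
and let $d_n=d-\sum_{i<n}d_i$.  The numbers $e_i=d_i-r_id/r$ sum to zero and
satisfy
\begin{equation}\label{e_i}
-1\leqs e_i<0\quad (i<n),\qquad 0<e_n\leqs n-1.
\end{equation}

\begin{definition}\label{admissible}
Let $S$ be a very stable bundle of rank $r_i$ and degree $d_i$.  A subsheaf
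$A\subset S$ is \emph{admissible} if $s(A)\leqs t$.  An admissible subsheaf is
\emph{small} if $\rk A<r_i/7$, and \emph{large} if $\rk A>6r_i/7$.
\end{definition}

By Lemma~\ref{Quot}, the admissible subsheaves of $S$ have only finitely many
possible ranks and degrees, and they are parametrized by projective schemes of
dimension at most $t$.  The subsheaf $0$ is small, and $S$ itself is large.

\begin{lemma}\label{dichotomy}
Every admissible subsheaf is either small or large.
\end{lemma}

\noindent {\bf Proof.}
Lemma~\ref{Quot} and (\ref{hyp}) give $pp'\leqs t/\gamma\leqs r_i^2/9$.  But if
$r_i/7\leqs p\leqs 6r_i/7$, then $pp'\geqs 6r_i^2/49>r_i^2/9$.
$\hfill\Box$ \vspace{.15in}

The goal of this section is the following result.

\begin{proposition}\label{data}
There exist very stable bundles $S_1,\ldots,S_n$, with $S_i$ of rank $r_i$ and
degree $d_i$ and with $\bigotimes_i\det S_i\isom\Lambda$, and linear subspaces
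$$U_{ji}\subset\Ext^1(S_i,S_j),\qquad \dim U_{ji}=r_ir_j\gamma-5t
   \qquad (1\leqs j<i\leqs n),$$
with the following properties.
\begin{enumerate}
\item[(a)] Let $i\neq j$, and let $A\subset A^+\subset S_i$ and
$B\subset B^+\subset S_j$ be admissible subsheaves.  If $A^+/A\isom B^+/B$,
then this sheaf has rank at most $5k/7$.
\item[(b)] $\Hom(S_i,S_j)=0$ for $i\neq j$.
\item[(c)] Let $j<i$.  If $A\subset S_i$ is large, $B\subset S_j$ is small, and
$s(A)+s(B)\leqs t$, then the natural map $U_{ji}\to\Ext^1(A,S_j/B)$ is
injective.
\end{enumerate}
\end{proposition}

Note that $r_ir_j\gamma-5t>0$ by (\ref{hyp}).  We establish the three
properties in three lemmas.

\begin{lemma}\label{subquotients}
There exist very stable bundles $S_i$, of rank $r_i$ and degree $d_i$,
satisfying (a).
\end{lemma}

\noindent {\bf Proof.}
We choose the bundles one at a time.  Since (a) is symmetric in $i$ and $j$, it
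is enough to show that for a fixed very stable $S_i$, it holds for a general
$S_j$.  There are finitely many possibilities for the ranks and degrees of the
four subsheaves, so we may fix these, assuming that the common subquotient has
rank $\rho>5k/7$.  By (\ref{hyp}), we have $\rho^2\gamma>\frac{225}{49}t>4t$.

Let $\fB$ be the stack of very stable bundles of rank $r_j$ and degree $d_j$,
which is non-empty by Theorem~\ref{very-stable}.  Let $\fF$ be the stack of
chains $B\subset B^+\subset S$ of the chosen numerical type with $S\in\fB$.
The map $\fF\to\fB$ is representable, and each fiber lies in a product of two
Quot schemes of dimension at most $t$.  Thus $\dim\fF\leqs\dim\fB+2t$.

Recall that the stack $\Coh$ of coherent sheaves on $C$ is smooth, of dimension
$\rho^2\gamma$ in rank $\rho$.  Because $\Ext^2$ vanishes on a curve, the stack
of short exact sequences is a vector bundle stack over $\Coh\times\Coh$ via
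its two outer terms (see~\cite[Section 3]{GHS}).  Applying this twice, we see
that the map $\fF\to\Coh$ sending a chain to $B^+/B$ is smooth.

The sheaves $A^+/A$ arising from $S_i$ are parametrized by a scheme of
dimension at most $2t$.  They therefore form a constructible subset of $\Coh$
of codimension at least $\rho^2\gamma-2t$.  The preimage of this subset in
$\fF$ has dimension at most $\dim\fB+4t-\rho^2\gamma<\dim\fB$, so it does not
dominate $\fB$.
$\hfill\Box$ \vspace{.15in}

\begin{lemma}\label{Hom}
Property (a) implies property (b).
\end{lemma}

\noindent {\bf Proof.}
Suppose that $i\neq j$ and that $S_i\to S_j$ is a map with kernel $A$ and image
$G$, where $\rho=\rk G>0$.  Computing $e(G)$ from each of the two formulas in
(\ref{e-s}) gives
\begin{equation}\label{image}
\frac{s(A)}{r_i}+\frac{s(G)}{r_j}
  =\rho\left(\frac{e_j}{r_j}-\frac{e_i}{r_i}\right).
\end{equation}
Both terms on the left are non-negative.  Since $\rho\leqs\min(r_i,r_j)$, the
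right-hand side is at most $n$ by (\ref{e_i}).  Hence $A$ and $G$ are
admissible.  If $G$ is large, the isomorphism $S_i/A\isom G/0$ contradicts (a).
If $G$ is small, then $s(G)/r_j>6\rho\gamma/7$ by Lemma~\ref{Quot}, whereas the
right-hand side of (\ref{image}) is at most $\rho n/k\leqs\rho\gamma/9$.
$\hfill\Box$ \vspace{.15in}

The last lemma bounds the size of the higher rank analogue of the secant
varieties in~\cite{LN}.

\begin{lemma}\label{secant}
Let $j<i$, and let $S_i$ and $S_j$ be very stable, with the ranks and degrees
fixed above.  Let $\Sigma$ be the union of the kernels of the maps
$$\Ext^1(S_i,S_j)\longrightarrow\Ext^1(A,S_j/B),$$
taken over all pairs $(A,B)$ as in (c).  Then $\Sigma$ is a constructible cone
of codimension at least $r_ir_j\gamma-5t$.
\end{lemma}

\noindent {\bf Proof.}
We may fix the ranks and degrees of $A$ and $B$.  Let $p$ and $p'$ be the rank
and corank of $A$, and let $q$ and $q'$ be those of $B$.  The triples
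$(A,B,\xi)$ with $\xi$ in the kernel form a constructible set, and $\Sigma$ is
its image.

Each of the maps in question is surjective, since $\Ext^2$ vanishes.  Its
kernel therefore has codimension at least $-\chi(A,S_j/B)$.  We have
$e_i\geqs-1$ and $e_j<0$, so (\ref{e-s}) gives $e(A)\geqs-1-s(A)/r_i$ and
$e(S_j/B)\leqs s(B)/r_j$.  Thus
\begin{equation*}
\begin{split}
-\chi(A,S_j/B)&=pq'\gamma+q'e(A)-p\,e(S_j/B)\\
 &\geqs pq'\gamma-r_j-2\big(s(A)+s(B)\big).
\end{split}
\end{equation*}
By Lemma~\ref{Quot}, the pair $(A,B)$ moves in a family of dimension
$s(A)+s(B)-(pp'+qq')\gamma$.  Since $pq'=r_ir_j-p'r_j-pq$, the codimension of
the union of the kernels is at least
$$r_ir_j\gamma-p'(r_j-p)\gamma-q(p-q')\gamma-r_j-3\big(s(A)+s(B)\big).$$
As $A$ is large we have $r_j\leqs 2r_i\leqs\frac73p$, and as $B$ is small we
have $p\leqs 2r_j\leqs\frac73q'$.  Hence
$$p'(r_j-p)\gamma\leqs\tfrac43pp'\gamma\leqs\tfrac43s(A),\qquad
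  q(p-q')\gamma\leqs\tfrac43qq'\gamma\leqs\tfrac43s(B).$$
So the codimension is at least
$r_ir_j\gamma-\frac12t-\frac{13}{3}t\geqs r_ir_j\gamma-5t$.
$\hfill\Box$ \vspace{.15in}

\noindent {\bf Proof of Proposition~\ref{data}.}
Lemmas~\ref{subquotients} and~\ref{Hom} provide very stable bundles satisfying
(a) and (b).  Tensoring all of them with one line bundle $L$ of degree zero
preserves these properties and multiplies $\bigotimes_i\det S_i$ by $L^r$.
Since $\Pic^0(C)$ is divisible, we may arrange that this product is $\Lambda$.
Finally, let $U_{ji}$ be a general linear subspace of dimension
$r_ir_j\gamma-5t$.  By Lemma~\ref{secant} it meets the closed cone
$\overline{\Sigma}$ only at the origin, which gives (c).
$\hfill\Box$

\section{Iterated extensions}\label{extensions}

Fix $S_i$ and $U_{ji}$ as in Proposition~\ref{data}.  It will be convenient to
describe holomorphic structures by Dolbeault operators, as in~\cite{AB}.  Let
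$\dbar$ be the operator of $S_1\oplus\cdots\oplus S_n$.  We lift each $U_{ji}$
isomorphically to a linear subspace of $\Omega^{0,1}(C,S_i^*\otimes S_j)$,
which we denote by the same symbol.  In particular, the only $\dbar$--exact
form in $U_{ji}$ is zero.

Let $V=\bigoplus_{j<i}U_{ji}$.  We regard $a\in V$ as a strictly upper
triangular matrix, setting $a_{ji}=0$ for $j\geqs i$.  The operator $\dbar+a$
defines a holomorphic bundle $E_a$ of rank $r$ and determinant $\Lambda$, and
these bundles form a holomorphic family over $V$.  Let
$$V^\circ=\{a\in V \,:\, \textrm{for each } j<n
   \textrm{ there exists } i \textrm{ with } a_{ji}\neq0\}.$$

The torus $T=\{\tau\in(\bbC^*)^n : \tau_n=1\}$ acts on $V$ by
$(\tau\cdot a)_{ji}=\tau_ja_{ji}\tau_i^{-1}$, and $E_{\tau\cdot a}\isom E_a$.
The coordinate $\tau_j$ scales the $j$th row of $a$ and acts trivially on all
later rows.  So $T$ acts freely on $V^\circ$, and the quotient $Z=V^\circ/T$
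may be formed one row at a time, beginning with row $n-1$.  This exhibits $Z$
as a tower
$$Z=Z_1\longrightarrow Z_2\longrightarrow\cdots\longrightarrow
  Z_n=\mathrm{pt},$$
in which $Z_j$ is the bundle of lines in
$\bigoplus_{i>j}U_{ji}\otimes\mathcal{L}_i$ for certain line bundles
$\mathcal{L}_i$ on $Z_{j+1}$.  Thus $Z$ is a smooth projective toric variety
(a toric quiver variety in the sense of Hille~\cite{Hille}), and
\begin{equation}\label{dimZ}
\dim Z=\gamma\sum_{j<i}r_ir_j-5t\binom n2-(n-1).
\end{equation}

\begin{proposition}\label{stable}
The bundle $E_a$ is stable for every $a\in V^\circ$.
\end{proposition}

\noindent {\bf Proof.}
Write $E=E_a$.  Call a linear ordering $\prec$ of $\{1,\ldots,n\}$
\emph{compatible} if $j\prec i$ whenever $a_{ji}\neq0$.  The usual ordering is
compatible.  Since $a\in V^\circ$, the index $n$ is the greatest element in
every compatible ordering.  For any such ordering, the smooth subbundles
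$E_{\preceq i}=\bigoplus_{j\preceq i}S_j$ and
$E_{\prec i}=\bigoplus_{j\prec i}S_j$ are holomorphic subbundles of $E$, and
$E_{\preceq i}/E_{\prec i}=S_i$.

Suppose that $F\subset E$ is a subbundle with $0<\rk F<r$ and $e(F)\geqs0$.
Each compatible ordering determines subsheaves
$$F_i=(F\cap E_{\preceq i})/(F\cap E_{\prec i})\subset S_i.$$
Let $p_i$ and $p_i'$ be the rank and corank of $F_i$.  By (\ref{e-s}) and
(\ref{e_i}),
$$\sum_i\frac{s(F_i)}{r_i}=\sum_i\frac{p_ie_i}{r_i}-e(F)\leqs e_n<n.$$
All the $s(F_i)$ are non-negative, so for every compatible ordering we have
\begin{equation}\label{budget}
\sum_i s(F_i)\leqs t.
\end{equation}
In particular each $F_i$ is admissible, hence small or large by
Lemma~\ref{dichotomy}.

We claim that $F_n$ is large and that some $F_j$ is small.  From (\ref{e-s})
and Lemma~\ref{Quot} we obtain
$$e(F_i)\leqs\frac{p_i(e_i-p_i'\gamma)}{r_i},\qquad
  e(S_i/F_i)\geqs\frac{p_i'(e_i+p_i\gamma)}{r_i}.$$
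If $F_n$ were small, then $p_n'\gamma>6k\gamma/7>n$ by (\ref{hyp}), and so
$e_i-p_i'\gamma<0$ for all $i$.  As some $p_i$ is positive, this would give
$e(F)<0$.  If all the $F_i$ were large, then $e_i+p_i\gamma>0$ for all $i$.
As some $p_i'$ is positive, this would give $e(E/F)>0$, and again $e(F)<0$.
This proves the claim.

Call a pair $j\prec i$ an \emph{inversion} if $F_j$ is small and $F_i$ is
large, and choose a compatible ordering with the fewest inversions.  By the
claim it has an inversion, and hence it has an inversion $j\prec i$ in which
$j$ and $i$ are adjacent.  The bundle $E'=E_{\preceq i}/E_{\prec j}$ is an
extension
$$0\longrightarrow S_j\longrightarrow E'\longrightarrow S_i\longrightarrow0$$
with class $[a_{ji}]$.  Its subsheaf
$F'=(F\cap E_{\preceq i})/(F\cap E_{\prec j})$ meets $S_j$ in $F_j$ and has
image $F_i$ in $S_i$.  Thus $F'/F_j$ is a lift of $F_i$ to $E'/F_j$, which
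means that $[a_{ji}]$ maps to zero in $\Ext^1(F_i,S_j/F_j)$.  If $j<i$, then
(\ref{budget}) and Proposition~\ref{data}(c) force $a_{ji}=0$.  If $j>i$, then
$a_{ji}=0$ by definition.

It follows that $E'=S_j\oplus S_i$, and that the ordering obtained by
transposing $j$ and $i$ is again compatible.  Passing to this ordering leaves
$F_l$ unchanged for $l\neq i,j$.  It replaces $F_i$ by $F_i^-=F'\cap S_i$, and
it replaces $F_j$ by the image $F_j^+$ of $F'$ in $S_j$.  These sheaves are
admissible, by (\ref{budget}) for the new ordering, and
$$F_i/F_i^-\isom F'/(F_j\oplus F_i^-)\isom F_j^+/F_j.$$
If $F_i^-$ were small, or if $F_j^+$ were large, this common subquotient would
have rank greater than $5k/7$, contrary to Proposition~\ref{data}(a).  So
$F_i^-$ is large and $F_j^+$ is small.  The new ordering therefore has one
inversion fewer than the old one, a contradiction.
$\hfill\Box$ \vspace{.15in}

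The family $\{E_a\}$ now defines a $T$--invariant holomorphic map
$V^\circ\to\N(r,\Lambda)$.

\begin{proposition}\label{embedding}
The induced map $Z\to\N(r,\Lambda)$ is a closed embedding.
\end{proposition}

\noindent {\bf Proof.}
Let $a,a',b\in V$, and let $f$ be a smooth endomorphism of $\bigoplus S_i$ with
\begin{equation}\label{gauge}
\dbar f+a'f-fa=b.
\end{equation}
We claim that $f$ is diagonal, with constant scalar entries.  Let
$f_{ji}\colon S_i\to S_j$ be the components of $f$.  Then (\ref{gauge}) says
that
$$\dbar f_{ji}=b_{ji}+\sum_{l<i}f_{jl}a_{li}-\sum_{l>j}a'_{jl}f_{li}.$$
We argue by increasing induction on the difference $i-j$, noting that this
difference is smaller for every component of $f$ on the right.  For
$i-j\leqs0$ the right-hand side vanishes by induction, so $f_{ji}$ is
holomorphic.  It is then zero if $i<j$, by Proposition~\ref{data}(b), and it is
a scalar $\tau_i$ if $i=j$, because $S_i$ is stable.  For $i-j>0$ the
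right-hand side reduces by induction to $b_{ji}+\tau_ja_{ji}-\tau_ia'_{ji}$.
This is an exact form in $U_{ji}$, so it vanishes.  Hence $f_{ji}$ is
holomorphic, and therefore zero.  This proves the claim.

An isomorphism $E_a\to E_{a'}$ is an invertible solution of (\ref{gauge}) with
$b=0$.  By the claim, $a$ and $a'$ then lie in the same $T$--orbit, so our map
is injective.  Its derivative at $a$ sends $b\in V$ to the class of $b$ in
$H^1(\End E_a)$.  If this class is zero, then (\ref{gauge}) has a solution with
$a'=a$, and the claim shows that $b=af-fa$ is tangent to the $T$--orbit of $a$.
Thus our map is an injective holomorphic immersion of the projective manifold
$Z$.  It is therefore a closed embedding, and it is algebraic by Chow's
theorem.
$\hfill\Box$

\section{The dimension of complete families}\label{dimension}

It remains to choose $n$.  Increasing $n$ brings the first term of (\ref{dimZ})
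closer to $\binom r2\gamma$, but it also increases the number of spaces
$U_{ji}$, each of which costs $5t$ dimensions.  Balancing these two effects
gives our main result.

\begin{theorem}\label{main}
Let $C$ be a compact Riemann surface of genus $g\geqs2$, let $r\geqs2$, and let
$\Lambda$ be any line bundle on $C$.  Then $\N(r,\Lambda)$ contains a smooth
projective toric variety of dimension at least
$$\binom r2(g-1)-3\,r^{5/3}(g-1)^{2/3}.$$
\end{theorem}

\noindent {\bf Proof.}
Let $\nu=(r\gamma)^{1/3}$, so that the stated bound is
$\binom r2\gamma-3r\nu^2$.  This is less than $\frac12r\nu^3-3r\nu^2$.  If
$\nu\leqs6$ it is negative, and a point will do.  Otherwise, set
$$n=\min\big(r,\lfloor\nu/3\rfloor\big)\geqs2.$$
We have $k\geqs r/(2n)$ and $t\leqs2kn$.  Since $36n^2\leqs4\nu^2\leqs\nu^3$,
it follows that
$$k^2\gamma\geqs\frac{k\nu^3}{2n}\geqs18kn\geqs9t.$$
So (\ref{hyp}) holds, and by Proposition~\ref{embedding} we need only estimate
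(\ref{dimZ}).

Since $\sum r_i^2\leqs r\lceil r/n\rceil$, we have
$$\gamma\sum_{j<i}r_ir_j=\frac{\gamma}{2}\Big(r^2-\sum_ir_i^2\Big)
  \geqs\binom r2\gamma-\frac{r\gamma}{2}\big(\lceil r/n\rceil-1\big).$$
The subtracted term vanishes if $n=r$.  Otherwise
$n=\lfloor\nu/3\rfloor\geqs2\nu/9$, and this term is at most
$r\nu^3/(2n)\leqs\frac94r\nu^2$.  Next, $t<2r$ gives
$$5t\binom n2+(n-1)\leqs5rn^2\leqs\tfrac59r\nu^2.$$
As $\frac94+\frac59<3$, the theorem follows.
$\hfill\Box$ \vspace{.15in}

When $r=g=2$ and $d$ is even, $\N(r,\Lambda)$ is the complement of a Kummer
surface in $\bbP^3$ (see~\cite{NR}), so $c(r,\Lambda)=0$.  In all other cases
we obtain the order of magnitude of $c(r,\Lambda)$.

\begin{corollary}\label{order}
For all $C$, $r$ and $\Lambda$ as above,
$$\frac{c(r,\Lambda)}{\dim\N(r,\Lambda)}\geqs
  \frac{r}{2(r+1)}-\frac{4}{\big(r(g-1)\big)^{1/3}}.$$
Moreover, there is an absolute constant $\epsilon>0$ such that
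$$\epsilon\, r^2g\leqs c(r,\Lambda)\leqs r^2g,$$
unless $r=g=2$ and $d$ is even.
\end{corollary}

\noindent {\bf Proof.}
For the first statement, divide the bound in Theorem~\ref{main} by
$(r^2-1)\gamma$ and use $r^2/(r^2-1)\leqs4/3$.  The resulting ratio is at least
$1/4$ once $r\gamma\geqs48^3$, and this leaves only finitely many pairs
$(r,g)$.  For these it suffices to know that $c(r,\Lambda)\geqs1$.  This is
clear if $h=1$.  If $h>1$, it follows from (\ref{boundary}) outside the
excluded case.
$\hfill\Box$

\begin{example}\label{line-bundles}
If $g\geqs9r+1$, then (\ref{hyp}) holds with $n=r$, and the $S_i$ are line
bundles.  For trivial determinant their degrees are $-1,\ldots,-1,r-1$.  By
(\ref{dimZ}),
$$c(r,\Lambda)\geqs\binom r2(g-1-5r)-(r-1).$$
In rank five this gives $c(5,\mO)\geqs10g-264$, while (\ref{boundary}) gives
$8g-10$.
\end{example}

In rank four, with trivial determinant, Example~\ref{line-bundles} and
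(\ref{boundary}) both give $6g$ up to an additive constant.  To treat this case
we use a different family, obtained by iterating the Hecke modifications of
Narasimhan and Ramanan~\cite{NR-Hecke} at moving points.

\begin{theorem}\label{Hecke}
Suppose that $m=\lfloor(g-2)/r\rfloor$ is positive.  Then
$$c(r,\mO)\geqs\tfrac13\,m(r-1)(r^2+r+6)-(r-1).$$
\end{theorem}

\noindent {\bf Proof.}
For each pair $(l,b)$ with $1\leqs l\leqs r$ and $1\leqs b\leqs m$, form the
two sets $\{1,\ldots,l-1\}$ and $\{l+1,\ldots,r\}$.  Discarding the empty ones
leaves a list $I_1,\ldots,I_w$ of subsets of $\{1,\ldots,r\}$.  Each of the
numbers $1,\ldots,r-1$ occurs exactly $2m$ times among the sizes
$j_\alpha=|I_\alpha|$.

Given a bundle $E_0$ of rank $r$ and degree $mr(r-1)$, let $Y=Y(E_0)$
parametrize points $x_1,\ldots,x_w\in C$ together with chains
$$E_0\supset E_1\supset\cdots\supset E_w,\qquad
  E_{\alpha-1}/E_\alpha\isom\mO_{x_\alpha}^{\oplus j_\alpha}.$$
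Then $\deg E_w=0$.  Each step in the chain amounts to taking a product with $C$
and passing to a Grassmann bundle, so $Y$ is smooth, projective and
irreducible, with
$$\dim Y=2m\sum_{j=1}^{r-1}\big(j(r-j)+1\big)=\tfrac13\,m(r-1)(r^2+r+6).$$

If $E_0$ is very stable, then every $E_w$ is stable.  Indeed, let
$F\subset E_w$ be a subbundle of rank $p$ with $0<p<r$, and let $F_\alpha$ be
its saturation in $E_\alpha$.  The fiber of $F_{\alpha-1}$ at $x_\alpha$ maps
to $E_{\alpha-1}/E_\alpha$ with rank at least $p+j_\alpha-r$, so
$$\deg F_0-\deg F\geqs2m\sum_{j=1}^{r-1}\max(0,p+j-r)=mp(p-1).$$
By Lemma~\ref{Quot}, $\deg F_0\leqs mp(r-1)-p(r-p)\gamma/r$.  Hence
$\deg F\leqs p(r-p)(m-\gamma/r)$, which is negative.

The pairs $(y,L)\in Y\times\Pic^0(C)$ with $\det(E_w\otimes L)$ trivial form a
finite \'etale cover of $Y$.  For very stable $E_0$, the bundles $E_w\otimes L$
define a map from this cover to $\N(r,\mO)$.  Its derivative is the trace-free
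part of the Kodaira--Spencer map,
$$\kappa\colon T_yY\longrightarrow H^1(\End E_w)/H^1(\mO)=H^1(\End_0E_w).$$
So it suffices to show that $\dim\ker\kappa\leqs r-1$ for a general pair
$(E_0,y)$.

These pairs form an irreducible stack, on which the function
$\dim\ker\kappa+h^0(\End_0E_w)$ is upper semi-continuous.  (If a complex of
vector bundles $P^0\to P^1$ locally computes the cohomology of $\End_0E_w$,
this function is the dimension of the kernel of a bundle map
$TY\oplus P^0\to P^1$.)  It is therefore enough to find one pair, with no
stability requirement, for which $\kappa$ is injective and
$h^0(\End_0E_w)=r-1$.

Choose general distinct points $x_\alpha$, and let $D_i$ be the sum of those
$x_\alpha$ with $i\in I_\alpha$.  Each $D_i$ has degree $m(r-1)<g$.  Choose
general line bundles $L_1,\ldots,L_r$ of this same degree, let
$E_0=\bigoplus L_i$, and at $x_\alpha$ take the quotient
$\bigoplus_{i\in I_\alpha}L_i|_{x_\alpha}$.  Then $E_w=\bigoplus L_i(-D_i)$ is
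a sum of distinct line bundles of degree zero, so $h^0(\End_0E_w)=r-1$.

The space $T_yY$ is the sum of the directions along the Grassmannians and the
directions which move the points $x_\alpha$ while keeping the sets $I_\alpha$
fixed.  The former inject into the off-diagonal part of $\Hom(E_w,E_0/E_w)$.
The connecting map takes this part injectively to the off-diagonal part of
$H^1(\End E_w)$, because $\Hom(L_i(-D_i),L_{i'})=0$ for $i\neq i'$.  The latter
directions map to the diagonal part $H^1(\mO)^r$.  If
$\delta_x\in H^1(\mO)=H^0(K)^*$ denotes evaluation at $x$ in a local
coordinate, then up to a non-zero constant this map is
$$(u_\alpha)\longmapsto
  \Big(\sum_{\alpha\,:\,i\in I_\alpha}u_\alpha\delta_{x_\alpha}\Big)_{i=1}^r.$$
Thus $\kappa$ is injective provided that for each $i$ the vectors
$\delta_{x_\alpha}$ with $i\in I_\alpha$ are independent, and that their spans
$W_i$ satisfy $\bigcap_iW_i=0$.

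Together these conditions define an open subset of $C^w$, and we need only see
that it is non-empty.  Since $mr\leqs g$, there are points $z_{l,b}$ for which
the vectors $\delta_{z_{l,b}}$ are independent.  Put $x_\alpha=z_{l,b}$ when
$I_\alpha$ comes from the pair $(l,b)$.  The vectors spanning $W_i$ are then
the $\delta_{z_{l,b}}$ with $l\neq i$, each occurring once, and both conditions
hold.
$\hfill\Box$ \vspace{.15in}

\begin{corollary}\label{not-sharp}
For each $r\geqs4$, we have $c(r,\mO)>2(r-1)(g-1)-2$ for all sufficiently large
$g$.  If $r$ is sufficiently large, the same inequality holds for every
$g\geqs2$.
\end{corollary}

\noindent {\bf Proof.}
For $r=4$, Theorem~\ref{Hecke} gives
$c(4,\mO)\geqs26\lfloor(g-2)/4\rfloor-3$, which exceeds $6g-8$ when
$g\geqs56$.  For $r\geqs5$ we have $\binom r2>2(r-1)$, and
Example~\ref{line-bundles} applies.  The last statement follows from
Corollary~\ref{order}.
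$\hfill\Box$ \vspace{.15in}

The construction of Section~\ref{extensions} uses only one of the two spaces
$\Ext^1(S_i,S_j)$ and $\Ext^1(S_j,S_i)$ for each pair of factors, and this is
the source of the constant $1/2$.  It remains open whether
$c(r,\mO)/\dim\N(r,\mO)$ tends to $1/2$ as $r\to\infty$.

\end{document}
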